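# Chirality selection and quantum criticality in the Kondo effect at finite chiral chemical potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which fermions screen a static heavy quark in chirality-imbalanced matter, and at what temperature. Both chiralities have a Fermi surface, and they form two competing groups of $2N_f$ Kondo channels. For $N\ge3$ colors, zero density and $\mu_5>0$, we find that the left-handed sector screens the heavy quark, which reverses the existing one-loop and mean-field picture. We derive a low-energy theorem that gives the Kondo temperature, including its prefactor, in terms of three parameters of the vacuum scattering amplitude. It is asymptotically exact at small $\mu_5$ and does not require weak coupling. The right- and left-screened phases are separated by a hyperbola in the $\mu$-$\mu_5$ plane, on which a $4N_f$-channel non-Fermi liquid appears.

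## I. INTRODUCTION

The Kondo effect [1] is the screening of a localized non-Abelian charge by a Fermi sea. In quark matter the charge is the color of a heavy quark, and the phenomenon is called the QCD Kondo effect [2,3].

Suenaga, Suzuki, Araki and Yasui showed that a chiral chemical potential $\mu_5$ can produce this effect at zero density [4]. Their one-loop flow gives a Kondo scale proportional to $\exp[-8\pi^2/(NG\mu_5^2)]$, where $G$ is a contact coupling. From this flow and a mean-field calculation, they attributed the effect to right-handed fermions when $\mu_5>0$. A random-matrix model later found that $\mu_5$ splits the right- and left-handed Kondo condensates [5].

More is known at ordinary chemical potential $\mu$. Kanazawa and Uchino obtained the two-loop flow and pointed out that the impurity is overscreened [6]. Kimura and Ozaki applied boundary conformal field theory [7]. Both works take all channels to be equivalent and leave the prefactor of the Kondo temperature open. In solids, impurities in Weyl systems have been studied numerically [8], and electron and hole pockets have been used as Kondo channels in mean-field theory [9]. For graphene, Vojta, Fritz and Bulla found a strong asymmetry between electron and hole doping [10]. The mechanism below is a relative of that asymmetry.

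In this paper we obtain the following results for the model of Ref. [4] with one static heavy quark.

1. Both chiralities take part in the Kondo effect. For $N\ge3$ their inverse couplings differ by an amount that stays finite as $G\to0$ and favors the left-handed sector [Eq. (6)].
2. At small $\mu_5$ the Kondo temperature, with its prefactor, follows from the vacuum amplitude without an expansion in $G$ [Eq. (19)].
3. A quantum critical line separates left- and right-handed screening [Eq. (22)]. For $N=2$ it lies exactly at $\mu=0$.

These are controlled asymptotic results in the sense of effective field theory. The infrared properties of the multichannel Kondo model are taken from its known solution, and we state them where they are used.

Section II reduces the model to a multichannel problem and treats weak coupling. Section III derives the low-energy theorem and the phase diagram. Section IV gives our conclusions, and the appendices contain three supporting calculations.

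## II. PERTURBATIVE APPROACH

For an infinitely heavy quark at the origin, only the time component of the color current couples. The Hamiltonian is

$$
H=\sum_{\chi=R,L}\int\!\frac{d^3p}{(2\pi)^3}\,\psi_\chi^\dagger(\eta_\chi\,\vec\sigma\cdot\vec p-\mu_\chi)\psi_\chi+G\,T^a\sum_\chi\phi_\chi^\dagger t^a\phi_\chi ,
\qquad
\phi_\chi=\int_{|\vec p|<\Lambda}\!\frac{d^3p}{(2\pi)^3}\,\psi_\chi .
\tag{1}
$$

Here $\eta_{R,L}=\pm1$ and $\mu_{R,L}=\mu\pm\mu_5$. Spin and $N_f$ flavors are summed. The matrices $T^a$ and $t^a$ are fundamental generators acting on the heavy and light quark, with ${\rm tr}\,t^at^b=\delta^{ab}/2$. We take $G>0$, which is the sign of one-gluon exchange and the sign for which the flow equation of Ref. [4] holds. By parity we may assume $\mu_5>0$. As in Ref. [4], light quarks do not interact with each other.

By Wick's theorem, every order in $G$ depends on the light quarks only through the propagator of $\phi_\chi$. The angular average makes it diagonal in spin:

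$$
\int_{|\vec p|<\Lambda}\!\frac{d^3p}{(2\pi)^3}\frac{1}{z+\mu_\chi-\eta_\chi\vec\sigma\cdot\vec p}
=\int_{-\Lambda}^{\Lambda}\frac{\rho(\epsilon)\,d\epsilon}{z+\mu_\chi-\epsilon},
\qquad \rho(\epsilon)=\frac{\epsilon^2}{4\pi^2}.
\tag{2}
$$

Thus Eq. (1) is exactly an $SU(N)$ Kondo model with $k=2N_f$ channels for each chirality and with symmetry $U(k)_R\times U(k)_L$. We write $\kappa=k/N$.

At $\mu=0$ the two densities of states at the Fermi level are equal, since $\rho(\mu_5)=\rho(-\mu_5)$. The left-handed Fermi surface lies in the negative-energy branch, so it is a Fermi surface of antiquarks. It did not enter Ref. [4]. There the left-handed amplitude was evaluated $2\mu_5$ above the Fermi level, and the mean-field ansatz left the negative-energy branches unmixed.

A particle-hole transformation sends $\mu_\chi\to-\mu_\chi$ and $t^a\to-(t^a)^T$. This has two exact consequences.

- For $N=2$, $-(t^a)^T$ is equivalent to $t^a$. Transforming only the left-handed fields shows that all $4N_f$ channels are identical at $\mu=0$, for every $G$.
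- For any $N$, transforming both chiralities gives the results for a heavy antiquark by $R\leftrightarrow L$ and $\mu\to-\mu$.

We next compute the scattering amplitude $\mathcal T=\mathcal T_0+\mathcal T_1T^at^a$ at energy $\epsilon$, measured from the Dirac point. For later use we allow a general vertex $v_0+v_1T^at^a$. The direct and crossed one-loop graphs carry the occupation factors $1-n_\chi$ and $n_\chi$. The coefficient of $T^ct^c$ is $-1/N$ in $T^aT^b\,t^at^b$ and $(N^2-2)/2N$ in $T^bT^a\,t^at^b$. Hence

$$
\delta\mathcal T_1(\epsilon)=\int d\epsilon'\,\frac{\rho(\epsilon')}{\epsilon-\epsilon'}
\left[2v_0v_1-\frac{v_1^2}{N}+\frac N2v_1^2\,n_\chi(\epsilon')\right].
\tag{3}
$$

All such integrals are principal values, and $n_\chi=\theta(\mu_\chi-\epsilon')$. At a distance $|E|\ll|\mu_\chi|$ from the Fermi surface we define

$$
g_\chi(E)=\rho(\mu_\chi)\,{\rm Re}\,\mathcal T_1(\mu_\chi+E),\qquad
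x_\chi=\frac{2}{Ng_\chi},\qquad d=x_R-x_L .
\tag{4}
$$

Setting $v_0=0$ and $v_1=G$ gives

$$
\mu_\chi^2\,x_\chi=\frac{8\pi^2}{NG}-\frac{2}{N^2}J_+-\Big(1-\frac{2}{N^2}\Big)J_-+O(G),
\qquad
J_\pm=\mu_\chi^2\ln\frac{\Lambda\mp\mu_\chi}{|E|}+\frac{\Lambda^2}{2}\pm\mu_\chi\Lambda-\frac32\mu_\chi^2 .
\tag{5}
$$

Here $J_+=\int_{\mu_\chi}^{\Lambda}\epsilon'^2d\epsilon'/(\epsilon'-\epsilon)$ comes from particles and $J_-=\int_{-\Lambda}^{\mu_\chi}\epsilon'^2d\epsilon'/(\epsilon-\epsilon')$ from holes.

The logarithm gives $dx_\chi/d\ln|E|=1$. This is the flow of Ref. [4], but it holds for both chiralities. The remaining terms decide between them. At $\mu=0$,

$$
d=d_0\equiv2\Big(1-\frac4{N^2}\Big)\left[\frac{\Lambda}{\mu_5}-{\rm artanh}\frac{\mu_5}{\Lambda}\right]
\qquad(G\to0).
\tag{6}
$$

For $N\ge3$ this is positive when $\mu_5<0.83\Lambda$, that is, until the Fermi surface approaches the cutoff. The left-handed coupling is therefore the larger one. The reason is that the strongest attraction binds the heavy quark and a hole into a color singlet, and the left-handed sector has more hole states.

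The two-loop flow is [6,11]

$$
\frac{dg_\chi}{d\ell}=\frac N2g_\chi^2-\frac{Nk}{4}\,g_\chi\,(g_R^2+g_L^2),\qquad \ell=-\ln|E| .
\tag{7}
$$

The second term contains a closed fermion loop, which sums over all channels. Appendix C shows that $d$ keeps its sign and changes only by a relative amount $O(1/x)$, where $x$ is the smaller of $x_R$ and $x_L$. The difference (6) therefore survives down to the Kondo scale, where $x\sim1$, however small $G$ is.

A small $\mu$ adds $-32\pi^2\mu/(NG\mu_5^3)$ to $d$. The two chiralities are balanced at

$$
\mu_c=\frac{NG\mu_5^3}{32\pi^2}\,d_0\qquad(G\to0).
\tag{8}
$$

## III. EFFECTIVE-THEORY APPROACH

We now drop the assumption of weak coupling and expand in $p/\Lambda$, where $p$ is the common scale of $|\mu_R|$ and $|\mu_L|$. We trade the bare parameters for vacuum scattering data, as Gor'kov and Melik-Barkhudarov did for the dilute superfluid [12].

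### A. Low-energy theorem

Suppose that at $\mu=\mu_5=0$ the ground state is the unscreened color multiplet, and that other localized states lie at energies of order $\Lambda$. This holds for small $G$, because the exchange is irrelevant at the Dirac point [13].

At low energy the theory is then described by local vertices built from $T^a$ and $\psi(0)$. A vertex with $m$ fermion fields and $s$ derivatives contributes a factor $p^{3m/2+s-1}$ to the dimensionless amplitude $\rho\mathcal T$. Bilinears with zero, one and two derivatives thus count as $p^2$, $p^3$ and $p^4$. Four-fermion vertices start at $p^5$. Because the right- and left-handed numbers are conserved, the chemical potentials leave the vertices unchanged and enter only through $n_\chi$.

Since $x_\chi\sim p^{-2}$, the prefactor of the Kondo temperature requires $\rho\mathcal T_1$ through order $p^4$. Only two kinds of graph contribute:

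- tree graphs, which give a quadratic polynomial in $\epsilon$ and do not depend on $n_\chi$;
- the one-loop graph (3), with two nonderivative vertices and $v_1=\mathcal T_1(0)$.

Tadpoles at this order only shift the heavy-quark energy.

In the vacuum $n_\chi=\theta(-\epsilon')$. The first two terms in Eq. (3) are analytic at $\epsilon=0$, and the third gives $-(Nv_1^2/8\pi^2)\,\epsilon^2\ln|\epsilon|$. The exact vacuum amplitude therefore has the effective-range expansion

$$
\frac{8\pi^2}{N\,{\rm Re}\,\mathcal T_1^{\rm vac}(\epsilon)}=A+B\epsilon-\epsilon^2\ln\frac{\Lambda_*}{|\epsilon|}+o(\epsilon^2).
\tag{9}
$$

This defines $A$, $B$ and $\Lambda_*$. By parity they are the same for both chiralities. We consider antiferromagnetic exchange, $A>0$.

In the medium only the third term of Eq. (3) changes. For either sign of $\mu_\chi$, it adds to the right-hand side of Eq. (9)

$$
\int_0^{\mu_\chi}\frac{\epsilon'^2\,d\epsilon'}{\epsilon'-\epsilon}
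=\mu_\chi^2\left(\ln\left|\frac{E}{\mu_\chi}\right|+\frac32\right),\qquad \epsilon=\mu_\chi+E,\quad |E|\ll|\mu_\chi| .
\tag{10}
$$

The logarithms of $\mu_\chi$ cancel, and we obtain the low-energy theorem

$$
x_\chi(E)=\frac{A}{\mu_\chi^2}+\frac{B}{\mu_\chi}+\ln\frac{e^{3/2}|E|}{\Lambda_*}+o(1).
\tag{11}
$$

We use it at $|E|\sim p^2/\Lambda$. There the neglected terms are $O(p/\Lambda)$ up to logarithms, and the flow (7) takes over. Equation (11) holds for any local regularization that respects the symmetries.

At weak coupling, Eq. (3) gives

$$
A=\frac{8\pi^2}{NG}-\frac{\Lambda^2}{2}+O(G\Lambda^4),\qquad
B=\Big(1-\frac4{N^2}\Big)\Lambda+O(G\Lambda^3),\qquad
\Lambda_*=\Lambda+O(G\Lambda^3).
\tag{12}
$$

With these values Eq. (11) reproduces Eq. (5) at small $\mu_\chi$.

For $N\to\infty$ at fixed $NG$ and $k$, only the singlet ladder with hole lines survives [14], so $\mathcal T_1=G/(1-NGJ_-/8\pi^2)$. Equation (12) then holds without corrections, and $B=\Lambda$ at every coupling.

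At $\mu=0$, Eq. (11) gives $d=2B/\mu_5$, so the sign of $B$ selects the chirality. For general $N$ and $G$, Appendix A derives the exact sum rule

$$
B=\frac{NA^2}{16\pi^3}\int_0^\infty\frac{d\omega}{\omega^2}
\left[\frac2N\big(\sigma_{\bf 1}-\sigma_{\rm adj}\big)+\sigma_{\rm sym}-\sigma_{\rm anti}\right].
\tag{13}
$$

The $\sigma$'s are total vacuum cross sections on the heavy quark. The singlet and adjoint ones refer to light antiquarks, and the symmetric and antisymmetric ones to light quarks. A low-lying singlet state gives a large positive contribution.

### B. Meson threshold

At large $N$, $A$ vanishes at $G_c=16\pi^2/(N\Lambda^2)$. Near this point $\mathcal T_1$ has a pole at $\epsilon=-E_0$, where

$$
E_0\equiv A/B .
\tag{14}
$$

The pole is a color-singlet heavy-light meson of energy $E_0$. We now treat any $N\ge3$ for which such a meson approaches threshold, with $E_0\sim p$.

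The $2k$ meson states $|m\rangle$ must then be kept together with the heavy-quark states $|\alpha\rangle$. The leading interaction is

$$
H_{\rm imp}=E_0\sum_m|m\rangle\langle m|+y\sum_{m,\alpha}\big(|\alpha\rangle\langle m|\,\phi_{m\alpha}+{\rm h.c.}\big),\qquad y^2\sim\Lambda^{-1}.
\tag{15}
$$

This is the infinite-$U$ Anderson form that describes pseudogap transitions [15]. Loops are again suppressed by $p/\Lambda$.

At tree level $\mathcal T_1=2y^2/(\epsilon+E_0)$. Hence $B=4\pi^2/(Ny^2)$ is positive, and $x_\chi\simeq B(E_0+\mu_\chi)/\mu_\chi^2$. This leading term holds for either sign of $E_0$, as long as the heavy quark is the lowest localized state in the medium. That condition is $E_0+\mu_L>0$.

Appendix B gives the one-loop correction for $E_0>0$. Equation (9) is unchanged, and Eq. (11) acquires one more term:

$$
x_\chi(E)=\frac{A}{\mu_\chi^2}+\frac{B}{\mu_\chi}+\ln\frac{e^{3/2}|E|}{\Lambda_*}-\kappa\mathcal R_\chi+o(1),
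\tag{16}
$$

$$
\mathcal R_\chi=\frac1{\mu_\chi^2}\sum_{\chi'=R,L}\int_0^{\mu_{\chi'}}d\epsilon\;\epsilon^2\,\frac{2E_0+\mu_\chi+\epsilon}{(E_0+\epsilon)^2}.
\tag{17}
$$

Since $\mathcal R_\chi=O(p/E_0)$ for $E_0\gg p$, Eq. (16) covers both regimes.

### C. Kondo temperature

For $f$ equivalent channels we define $T_K$ as the invariant $|E|e^{-x}x^{-f/N}$ of the two-loop flow at large $x$, with $x$ normalized by Eq. (4). Other definitions differ by a constant that depends only on $N$ and $f$.

When $d\gg1$, the right-handed channels drop out of the flow above the Kondo scale. What remains is a $k$-channel model. Appendix C shows that its Kondo temperature is

$$
T_K=|E|\,e^{-x_L}\left(\frac{d}{x_Lx_R}\,e^{x_L/x_R}\right)^{\kappa}[1+o(1)] .
\tag{18}
$$

For $-d\gg1$, exchange $R$ and $L$. Equations (16) and (18) then determine $T_K$ on both sides of the transition.

At $\mu=0$, put $u=B\mu_5/A=\mu_5/E_0$, with $0<u<1$. To leading order $x_{R,L}=A(1\pm u)/\mu_5^2$ and $d=2B/\mu_5$. The integrals in Eq. (17) give

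$$
\mathcal R_L=-\frac{1-u}{1+u}+\frac{2u-1}{u^2}\ln(1-u^2).
$$

The first term cancels the factor $e^{x_L/x_R}$ in Eq. (18). We arrive at our main result:

$$
\boxed{\;T_K\simeq e^{-3/2}\Lambda_*\left[\frac{2B\mu_5^3}{A^2}\,(1-u^2)^{-(1-1/u)^2}\right]^{2N_f/N}
\exp\left(-\frac{A}{\mu_5^2}+\frac{B}{\mu_5}\right).\;}
\tag{19}
$$

The relative error vanishes as $\mu_5/\Lambda\to0$, either at fixed $G$ or, near the meson threshold, at fixed $u$. In the first case $u\to0$ and the bracket becomes $2eB\mu_5^3/A^2$.

The scale of Ref. [4] corresponds to keeping only the first term of $A$ in Eq. (12). Equation (19) supplies the full coefficient of $1/\mu_5^2$, the term in $1/\mu_5$, and the prefactor. The right-handed channels alone would give $-B/\mu_5$ in the exponent, and hence an exponentially smaller scale.

There are two checks on Eq. (19).

- For $N\to\infty$ it equals the binding energy obtained from the ladder pole, $8\pi^2/NG=J_-$.
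- The bracket stays finite as $u\to1$, although both $1/x_L$ and $\mathcal R_L$ diverge. This is the known cancellation of the level energy from the prefactor in the asymmetric Anderson model [16].

### D. Ground states and phase diagram

We use three known properties of the antiferromagnetic $SU(N)$ Kondo model with a fundamental impurity and $f\ge2$ equivalent channels. Let

$$
\theta_f=\frac{\pi}{N+f},\qquad D_f=\frac{\sin N\theta_f}{\sin\theta_f}.
\tag{20}
$$

1. The residual entropy is $\ln D_f$. The impurity specific heat scales as $T^{2N/(N+f)}$ for $f>N$, as $T\ln(1/T)$ for $f=N$, and as $T$ for $f<N$ [17,18].
2. The only relevant perturbation that conserves color and particle number is the $SU(f)$ adjoint, of dimension $f/(N+f)$ [18,19]. If the couplings are unequal, the most strongly coupled channels screen the impurity and the others decouple [11,17,19].
3. The elastic one-particle $S$ matrix at the Fermi level has modulus $|D_f+2i\sin\theta_f\,e^{iN\theta_f}|/D_f$ [18,20]. The probability of inelastic scattering is therefore $P_f=4\sin^2\theta_f\,(1-D_f^{-2})$.

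The ground state is thus fixed by the sign of $d$. For $B>0$, Eq. (16) gives at leading order

$$
d=\frac{2B\mu_5\,(\mu_5^2-\mu^2-2\mu E_0)}{(\mu_5^2-\mu^2)^2}.
\tag{21}
$$

In the region $E_0+\mu_L>0$ this changes sign once, on the hyperbola

$$
\boxed{\;\mu_c=\sqrt{E_0^2+\mu_5^2}-E_0 .\;}
\tag{22}
$$

The relative corrections are $O(p/\Lambda)$ up to logarithms. Away from the threshold $\mu_c=B\mu_5^2/2A$, which agrees with Eq. (8) where both apply.

| Region ($\mu_5>0$) | Screening channels | Residual entropy | Inelastic probability $(R,L)$ |
|---|---|---|---|
| $\mu<\mu_c$ | $2N_f$ left-handed | $\ln D_{2N_f}$ | $(0,\,P_{2N_f})$ |
| $\mu=\mu_c$ | all $4N_f$ | $\ln D_{4N_f}$ | $(P_{4N_f},\,P_{4N_f})$ |
| $\mu>\mu_c$ | $2N_f$ right-handed | $\ln D_{2N_f}$ | $(P_{2N_f},\,0)$ |

Zero density lies in the left-screened phase. The two phases have the same entropy, but they differ in which chirality scatters inelastically at $T=0$.

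For $N=3$ and $N_f=1$, the entropy is $\ln[(1+\sqrt5)/2]$ off the line and $\ln[1+2\cos(2\pi/7)]$ on it. On the line the specific heat scales as $T^{6/7}$.

The terms we have dropped cannot remove the transition. The adjoint of $SU(2k)$ contains exactly one singlet of $U(k)_R\times U(k)_L$, so one parameter suffices to tune to the $4N_f$-channel fixed point. Potential scattering couples to the $U(1)$ currents, which commute with the color currents. Irrelevant operators can only shift the line.

Close to the line, the impurity first approaches the $4N_f$-channel fixed point at $T_0=|E|e^{-x}x^{-2\kappa}$. By property 2 it leaves this fixed point at

$$
T_*\propto T_0\,|d|^{\,1+4N_f/N}\propto|\mu-\mu_c|^{\,1+4N_f/N}.
\tag{23}
$$

The left-screened phase continues into the region $E_0+\mu_L<0$. There the lowest localized states are the $k$ left-handed mesons, which lie $2\mu_5$ below the right-handed ones. Second-order perturbation theory in Eq. (15) gives

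$$
-\frac{y^2}{|E_0+\mu_L|}\sum_{\alpha}\sum_{m,m'\in L}|m\rangle\langle m'|\,\phi^\dagger_{m\alpha}\phi_{m'\alpha}.
$$

This is an antiferromagnetic $SU(k)$ exchange with $N$ left-handed channels. Since $D_k$ is symmetric under $N\leftrightarrow k$, the entropy is unchanged. The line $\mu_L=0$ in this region is an exception, because it has no left-handed Fermi surface.

For $N=2$, the symmetry of Sec. II gives $d=0$ at $\mu=0$. The $4N_f$-channel state then occurs at zero density without any tuning.

## IV. CONCLUSION AND OUTLOOK

A chirality imbalance creates two Fermi surfaces, and they compete to screen a heavy quark. At zero density and $N\ge3$, a heavy quark is screened by the antiquarks of the left-handed field. A heavy antiquark is screened by right-handed quarks. The ground state is overscreened, and a quantum phase transition changes the screening chirality as $\mu$ increases. At small chemical potentials, both the Kondo temperature and the phase boundary are fixed by vacuum scattering.

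We have established $B>0$ for $N\ge3$ in three regimes: at weak coupling, at any coupling for $N\to\infty$, and near a singlet-meson threshold. At finite $N$ and intermediate coupling, Eqs. (11) and (13) remain valid under the assumptions of Sec. III A, but we have not proved the signs of $A$ and $B$. We have also not proved that the singlet meson is the first state to reach threshold at finite $N$. The narrow mixed-valence strip $|E_0+\mu_L|\lesssim p^2/\Lambda$, up to logarithms, lies outside our expansions.

Our analysis concerns one static impurity. It does not address the finite-temperature transition found in Ref. [4] in mean-field theory for a uniform distribution of heavy quarks. Heavy-quark recoil, or a light-quark gap larger than $T_K$, would stop the flow (see Ref. [6] for the case of a gap). Including the chiral condensate is therefore the next step toward a comparison with lattice QCD.

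## Appendix A: Sum rule for $B$

We use the dispersion method of Chew and Low [21], which Suhl applied to the Kondo problem [22]. Let $|\alpha\rangle$ be the vacuum ground multiplet, with zero energy. For one channel define $O_i=GT^a(t^a\phi)_i$. Applying the equation of motion to both legs of the light-quark propagator gives

$$
\mathcal T_{\alpha i,\beta j}(z)=G\langle\alpha|T^a|\beta\rangle t^a_{ij}
+\langle\alpha|O_i\frac1{z-H}O_j^\dagger|\beta\rangle
+\langle\alpha|O_j^\dagger\frac1{z+H}O_i|\beta\rangle .
\tag{A1}
$$

Let $\Pi=\delta_{\alpha j}\delta_{i\beta}$, so that $T^at^a=\Pi/2-1/2N$. By color symmetry, the spectral densities of the second and third terms are

$$
w_{\rm sym}\frac{1+\Pi}2+w_{\rm anti}\frac{1-\Pi}2,\qquad
w_{\rm adj}\Big(1-\frac\Pi N\Big)+w_{\bf 1}\frac\Pi N .
$$

Taking twice the coefficient of $\Pi$, we find

$$
\mathcal T_1(z)={\rm const}+\int_0^\infty d\omega\left[\frac{w_{\rm sym}-w_{\rm anti}}{z-\omega}+\frac2N\,\frac{w_{\bf 1}-w_{\rm adj}}{z+\omega}\right].
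\tag{A2}
$$

The optical theorem gives $\sigma_r=2\pi w_r$, where discrete states are included as delta functions. Since $w_r=O(\omega^2)$, we may differentiate at $z=0$. Equation (9) gives $B=-(NA^2/8\pi^2)\,\mathcal T_1'(0)$, and Eq. (13) follows.

As a check, the Born approximation has $w_r=\rho G^2c_r^2$. Here $c_r=(N-1)/2N$, $-(N+1)/2N$, $-(N^2-1)/2N$ and $1/2N$ for the symmetric, antisymmetric, singlet and adjoint channels. These values reproduce $B=(1-4/N^2)\Lambda$.

## Appendix B: One-loop amplitude near the meson threshold

At order $y^4$ the vertices on the impurity line alternate between emission and absorption. Two of them are contracted, which leaves the heavy-quark self-energy, the meson self-energy and a box graph. In the box graph the heavy quark and the external fermion each keep their color, so it contributes only to $\mathcal T_0$.

The self-energies are

$$
\Sigma_Q(\omega)=ky^2\sum_{\chi'}\int\!\frac{\rho\,(1-n_{\chi'})\,d\epsilon'}{\omega-E_0-\epsilon'},\qquad
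\Sigma_M(\omega)=Ny^2\int\!\frac{\rho\,n_\chi\,d\epsilon'}{\omega+\epsilon'} .
\tag{B1}
$$

The on-shell heavy quark has energy $\Sigma_Q(0)$ and residue $[1-\Sigma_Q'(0)]^{-1}$. The meson-exchange graph therefore gives

$$
\frac{2y^2}{\mathcal T_1}=(\epsilon+E_0)\,[1-\Sigma_Q'(0)]-\Sigma_Q(0)+\Sigma_M(-\epsilon).
\tag{B2}
$$

Multiplying by $4\pi^2/(Ny^2)$ gives $8\pi^2/(N\mathcal T_1)$.

In the vacuum, the $\Sigma_Q$ terms are linear in $\epsilon$. The $\Sigma_M$ term gives a quadratic polynomial plus $\epsilon^2\ln|\epsilon|$. Contact and derivative vertices enter at this order only at tree level, where they add another quadratic polynomial. Hence Eq. (9) holds, with an error $o(p^2)$.

In the medium, $n_{\chi'}$ changes on the oriented interval from $0$ to $\mu_{\chi'}$. The change in $\Sigma_M$ reproduces Eq. (10). The $\Sigma_Q$ terms add

$$
-\kappa\sum_{\chi'}\int_0^{\mu_{\chi'}}d\epsilon'\,\epsilon'^2\left[\frac{\epsilon+E_0}{(E_0+\epsilon')^2}+\frac1{E_0+\epsilon'}\right].
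\tag{B3}
$$

Setting $\epsilon=\mu_\chi$ and dividing by $\mu_\chi^2$ gives Eqs. (16) and (17).

## Appendix C: Integration of the two-loop flow

In terms of $x_\chi$, Eq. (7) reads

$$
\frac{dx_\chi}{d\ell}=-1+x_\chi S,\qquad S=\kappa\left(\frac1{x_R^2}+\frac1{x_L^2}\right).
\tag{C1}
$$

Subtracting the two equations gives $d\ln|d|/d\ell=S$. Take $d>0$. The integral of $S$ from the initial scale down to a given $x_L\gg1$ is $O(1/x_L)$. This proves the statement below Eq. (7).

Now define

$$
I=\ell+x_L+\kappa\left(\ln x_L+\ln\frac{x_R}{d}+\frac{d}{x_R}\right).
\tag{C2}
$$

Using Eq. (C1) and $x_R=x_L+d$, we find

$$
\frac{dI}{d\ell}=x_LS-\frac{\kappa}{x_L}-\frac{\kappa}{x_R}+\frac{\kappa d}{x_R^2}+\kappa S=\kappa S .
\tag{C3}
$$

Higher loops add to Eq. (7) a term $g_\chi$ times a polynomial of degree at least three. It changes $dx_L/d\ell$ by $O(x_L^{-2})$ and $d\ln x_R/d\ell$ by $O(x_L^{-3})$. Its contribution to the flow of $d$ vanishes at $d=0$ by symmetry, so it changes $d\ln d/d\ell$ by $O(x_L^{-3})$. Thus $I$ is conserved up to $O(1/x_L)$ to all orders.

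For $d\gg1$, follow the flow to $1\ll x_L\ll d$. The right-handed couplings are then negligible in the equation for $x_L$, and

$$
I\to\ell+x_L+\kappa\ln x_L+\kappa=-\ln T_K+\kappa .
$$

Equating this to the initial value of $I$ gives Eq. (18).
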